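\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Point Charges on the Sphere and Quadrature Domains]{A Short Proof that Point Charges on the Sphere Sweep Out Quadrature Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a unit charge on the sphere $\Sph$, with logarithmic interaction, come to equilibrium in the field of $n$ fixed point charges. Legg and Dragnev showed that the region left empty projects stereographically onto a union of classical quadrature domains of total order $n$. We give a short, self-contained proof, which consists of one mean value estimate, Rouch\'e's theorem, and an integration by parts. Nothing is assumed about the equilibrium support. In particular, we prove that it has an interior point from which to project.
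\end{abstract}

\maketitle

\section{Introduction to the problem}\label{Sect1}

Suppose that a unit of positive charge moves freely on the unit sphere $\Sph\subset\mathbb{R}^3$ under logarithmic repulsion, while $n$ further positive charges are pinned at given points. Each pinned charge clears a neighborhood of itself. What is the shape of the cleared region?

For one charge it is a spherical cap \cite{Dr}. For several it is a union of caps, so long as those caps do not overlap \cite{BDSW}. Two equal charges with overlapping caps were treated explicitly in \cite{CdRK}. The general answer is due to Legg and Dragnev \cite{LD}: after stereographic projection, the cleared region is a union of quadrature domains whose orders add up to $n$. A related description of planar droplets is given by Lee and Makarov \cite{LM}.

There are two proofs in \cite{LD}. The first assumes that the region has smooth boundary. The second, which is the simplest general proof we know of, has four parts. It takes the density of the equilibrium measure from \cite{HM}, where it is derived from the regularity theory of the obstacle problem (see also \cite{GR} and the appendix of \cite{CdRK}). It builds a Schwarz function from a Cauchy transform and Weyl's lemma. It passes to a quadrature identity by the theory of Aharonov and Shapiro \cite{AS}, a step which for integrable test functions normally rests on the approximation theorem of Bers \cite{Bers}. Finally, it finds the order by computing winding numbers along the boundary.

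Our proof needs none of these four parts. The mean value inequality shows directly that the electric field at distance $d$ from the support is $O(d)$. This one estimate supplies the Schwarz function. It also shows that the Schwarz function approaches $\bar z$ at a linear rate, which is just what is needed to integrate by parts against an arbitrary integrable analytic function. The order then comes from Rouch\'e's theorem and the inequality $|z|^2/(1+|z|^2)<1$. The density of the measure is never used, and neither is any regularity of the boundary.

Several ingredients are borrowed. The estimate is a form of the standard quadratic growth argument for the obstacle problem; see \cite{Caf}. The relation between the spherical and the ordinary Schwarz function is known from \cite{CC,GT} and is used in \cite{CdRK,LD}; see also \cite[Section 4.2]{Gu}. Cutting off near the boundary is the idea behind \cite{Bers}, although the linear rate lets us use the crudest possible cutoff. What we add is the direct route through these ideas, the count by Rouch\'e's theorem, and a proof that the support has an interior point, which is a hypothesis in \cite[Section 4]{LD}.

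Section \ref{Sect2} fixes notation and recalls Frostman's conditions, with proof. Section \ref{Sect3} contains the estimate and locates an interior point. The main result is Theorem \ref{main} in Section \ref{Sect4}, and two examples close the article.

\section{Background from Potential Theory}\label{Sect2}

\subsection{The Equilibrium Measure}

Fix distinct points $a_1,\dots,a_n\in\Sph$ and intensities $q_1,\dots,q_n>0$, and put $q=\sum_j q_j$. The external field, and the potential of a measure $\tau$ on $\Sph$, are
\[
Q(x)=\sum_{j=1}^n q_j\log\frac1{|x-a_j|},\qquad
U^\tau(x)=\int\log\frac1{|x-y|}\,d\tau(y).
\]
The \emph{equilibrium measure} $\mu$ is the probability measure which minimizes
\[
V_Q^\tau=\int U^\tau\,d\tau+2\int Q\,d\tau .
\]
Its existence and uniqueness are classical \cite{DS,ST}. Let $\Sigma$ be its support and let $\sigma$ be normalized surface measure. The kernel and $Q$ are bounded below, and $V_Q^\mu\le V_Q^\sigma<\infty$. Hence $\mu$ has no atoms and the constant $F=\int(U^\mu+Q)\,d\mu$ is finite.

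Project stereographically from a point $p\in\Sph$, arbitrary for now, onto the corresponding equatorial plane $\C$. If $x,y\neq p$ have images $z,w$, then
\begin{equation}\label{chord}
|x-y|^2=\frac{4|z-w|^2}{(1+|z|^2)(1+|w|^2)},\qquad |x-p|^2=\frac4{1+|z|^2}.
\end{equation}
Let $z_j$ be the image of $a_j$ (if $a_j\ne p$), let $\Sigma^*$ be the image of $\Sigma\setminus\{p\}$, and let $\Omega=\C\setminus\Sigma^*$. Define
\[
\phi(z)=\log(1+|z|^2),\qquad u(z)=\frac2{1+q}\bigl(U^\mu(x)+Q(x)-F\bigr),\qquad h=\phi-u .
\]
In terms of the probability measure $\rho=(\mu+\sum_j q_j\delta_{a_j})/(1+q)$, we have
\begin{equation}\label{h}
h(z)=\int\bigl[\phi(z)+\log|x-y|^2\bigr]\,d\rho(y)+\frac{2F}{1+q}.
\end{equation}
By \eqref{chord}, the bracket as a function of $z$ is $\log|z-w|^2$ plus a constant, or just a constant when $y=p$. Therefore $h$ is subharmonic in $\C$, and it is harmonic in $\Omega$ away from the $z_j$.

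The following conditions are well known. We include the short proof for completeness.

\begin{thm}[Frostman]\label{frost}
We have $U^\mu+Q\ge F$ on $\Sph$, with equality on $\Sigma$. In particular, $u\ge0$ on $\C$, $u=0$ on $\Sigma^*$, and no $a_j$ lies in $\Sigma$.
\end{thm}

\begin{proof}
Put $W=U^\mu+Q$. Let $\tau$ be the normalized restriction of $\sigma$ to any set of positive area. The weighted energy of $(1-t)\mu+t\tau$ has derivative $2(\int W\,d\tau-F)$ at $t=0$, and this cannot be negative. So $W\ge F$ almost everywhere, that is, $h\le\phi$ almost everywhere. Averaging over small discs gives $h\le\phi$ everywhere, because $h$ is subharmonic and $\phi$ is continuous. As $p$ is arbitrary, $W\ge F$ on all of $\Sph$.

Since $\int(W-F)\,d\mu=0$, it follows that $W=F$ on a dense subset of $\Sigma$, and then on all of $\Sigma$ by lower semicontinuity. Finally, $W(a_j)=+\infty$.
\end{proof}

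Write $\partial=\partial/\partial z$ and $\bar\partial=\partial/\partial\bar z$. From \eqref{h} and Theorem \ref{frost} we see that
\[
T=\partial h
\]
is meromorphic in $\Omega$. Its poles are exactly the $z_j$, and they are simple, with residues $q_j/(1+q)$.

\subsection{Quadrature Domains}

Let $dA$ denote area measure. A bounded domain $C\subset\C$ is a \emph{quadrature domain} if there are distinct nodes $b_1,\dots,b_s\in C$ and constants $c_{il}$, with $c_{i,m_i-1}\neq0$, such that
\begin{equation}\label{QI}
\int_C f\,dA=\sum_{i=1}^s\sum_{l=0}^{m_i-1}c_{il}\,f^{(l)}(b_i)
\end{equation}
for every integrable analytic function $f$ on $C$. Its \emph{order} is $m_1+\dots+m_s$. Testing with polynomials shows that $C$ determines the right side of \eqref{QI}, so the order is well defined.

We need nothing about quadrature domains beyond this definition. We do use Rouch\'e's theorem on an arbitrary bounded domain $C$, in this form: \emph{if $P$ and $H$ are analytic in $C$ and continuous on $\overline C$, and $|H-P|<|P|$ on the boundary of $C$, then $P$ and $H$ have the same finite number of zeros in $C$, counted with multiplicity.} Indeed, the set where $|H-P|\ge|P|$ is a compact subset of $C$ containing all the zeros. The usual theorem applies to a finite union of grid squares in $C$ which contains that set in its interior.

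\section{The Potential near the Support via Mean Values}\label{Sect3}

Let $d(z)$ be the distance from $z$ to $\Sigma^*$, and let $D(z,r)$ be the open disc with center $z$ and radius $r$. The $z_j$ are at positive distance from $\Sigma^*$. So the hypothesis of the next theorem holds for every $z\in\Omega$ with $d(z)$ small enough.

\begin{thm}\label{est}
If $z\in\Omega$ and $D(z,d(z))$ contains no $z_j$, then
\[
0\le u(z)\le16\,d(z)^2\qquad\text{and}\qquad|\partial u(z)|\le17\,d(z).
\]
\end{thm}

\begin{proof}
Put $r=d(z)$, and choose $\zeta\in\Sigma^*$ with $|z-\zeta|=r$. Let $L$ be the real affine function tangent to $\phi$ at $\zeta$. The Hessian of $\phi$ at $w$ has eigenvalues $2/(1+|w|^2)$ and $2(1-|w|^2)/(1+|w|^2)^2$, both at most $2$ in absolute value. Hence $\phi\le L+4r^2$ on $D(\zeta,2r)$, and $|\partial\phi(z)-\partial L|\le r$.

Consider the superharmonic function
\[
g=L+4r^2-h .
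\]
On $D(\zeta,2r)$ we have $g\ge u\ge0$. Also $g(\zeta)=4r^2$, because $u(\zeta)=0$. Since $g$ is harmonic on the smaller disc $D(z,r)\subset D(\zeta,2r)$,
\[
\pi r^2g(z)=\int_{D(z,r)}g\,dA\le\int_{D(\zeta,2r)}g\,dA\le4\pi r^2g(\zeta)=16\pi r^4 .
\]
Thus $u(z)\le g(z)\le16r^2$. Harnack's inequality for the nonnegative harmonic function $g$ on $D(z,r)$ gives $|\partial g(z)|\le g(z)/r\le16r$. It remains to note that $\partial u=\partial g+(\partial\phi-\partial L)$.
\end{proof}

The next result is needed only to know that a projection with $\Omega$ bounded exists. A reader who grants this, as in \cite[Section 4]{LD}, may go straight to Section \ref{Sect4}.

\begin{thm}\label{int}
Any point $x_0$ at which $Q$ attains its minimum over $\Sph$ is an interior point of $\Sigma$.
\end{thm}

\begin{proof}
Here $\nabla$ and $\Delta$ are the gradient and Laplacian of the sphere. Recall that $\Delta\log|x-y|=-\frac12$ for $x\neq y$. Thus $U^\mu$ is smooth off $\Sigma$, with $\Delta U^\mu=\frac12$ there, and $\Delta Q=\frac q2$ away from the charges. Moreover, $U^\mu$ is continuous at each point of $\Sigma$. This follows from the first estimate of Theorem \ref{est}, on projecting from any other point.

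Put $Q_0=Q-Q(x_0)\ge0$ and $r=|x-x_0|$, so that $Q_0=O(r^2)$ and $|\nabla Q_0|=O(r)$ near $x_0$. Fix a smooth $\eta:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The logarithmic cutoff $\chi=\eta(\eps\log r)$ equals $1$ for $r\le e^{-2/\eps}$, vanishes for $r\ge e^{-1/\eps}$, and satisfies $r|\nabla\chi|+r^2|\Delta\chi|=O(\eps)$. For small $\eps>0$, the function $\chi Q_0$ (extended by zero) is therefore smooth on $\Sph$, and
\[
\Delta(\chi Q_0)=\tfrac q2\chi+2\nabla\chi\cdot\nabla Q_0+Q_0\Delta\chi=\tfrac q2\chi+O(\eps)>-\tfrac12 .
\]

The continuous function $v=U^\mu+\chi Q_0$ now has $\Delta v>0$ off $\Sigma$, so all of its maximum points lie in $\Sigma$. By Theorem \ref{frost},
\[
v\le F-Q(x_0)\ \text{ on }\Sigma,\qquad v\ge F-Q(x_0)\ \text{ where }\chi=1 .
\]
Hence the whole cap $r\le e^{-2/\eps}$ consists of maximum points, and it lies in $\Sigma$.
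\end{proof}

\section{The Quadrature Identity via Rouch\'e}\label{Sect4}

We can now prove the theorem of Legg and Dragnev for an arbitrary configuration of charges.

\begin{thm}\label{main}
The equilibrium support $\Sigma$ has interior points. Project from any one of them. Then the image $\Omega$ of $\Sph\setminus\Sigma$ has finitely many components. Each component is a bounded quadrature domain, whose order is the number of projected charges $z_j$ that it contains. In particular, the orders sum to $n$.
\end{thm}

\begin{proof}
Interior points exist by Theorem \ref{int}. Projecting from one makes $\Omega$ bounded, and all $n$ points $z_j$ lie in $\Omega$. Let $C$ be a component of $\Omega$, and let $k\ge0$ be the number of $z_j$ in $C$. We first construct a Schwarz function with $k$ poles, and then integrate against it.

\medskip
STEP 1: The Schwarz function.

The boundary of $C$ lies in $\Sigma^*$. By Theorem \ref{est}, the function $T=\partial\phi-\partial u$ extends continuously to that boundary, where it equals
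\[
\partial\phi=\frac{\bar z}{1+|z|^2}.
\]
Solving for $\bar z$ suggests the function $S=T/(1-zT)$. To count its poles, clear denominators. Put
\[
P(z)=\prod_{z_j\in C}(z-z_j),\qquad G=PT,\qquad H=P-zG,\qquad\text{so that}\quad S=\frac GH .
\]
Both $G$ and $H$ are analytic in $C$ and continuous on $\overline C$. On the boundary,
\[
|H-P|=\frac{|z|^2}{1+|z|^2}\,|P|<|P| .
\]
So $H$ has no zeros on the boundary and, by Rouch\'e's theorem, exactly $k$ zeros in $C$. A common zero of $G$ and $H$ would be a zero $z_j$ of $P=H+zG$. But $G(z_j)\neq0$, since $T$ has a pole at $z_j$. Hence $S$ has exactly $k$ poles in $C$, counted with multiplicity.

Near the boundary we have
\[
\bar z-S=\frac{\bar zP-(1+|z|^2)PT}{H}=(1+|z|^2)\,\frac PH\,\partial u ,
\]
and $P/H$ is bounded there. Theorem \ref{est} therefore gives a constant $M$ such that
\begin{equation}\label{rate}
|\bar z-S(z)|\le M\,d(z)\qquad\text{for $z\in C$ with $d(z)$ small.}
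\end{equation}

\medskip
STEP 2: The quadrature identity.

Mollify the indicator function of $\{z\in C:d(z)>2\eps\}$ at scale $\eps$. This gives a smooth function $\chi_\eps$, compactly supported in $C$, with $0\le\chi_\eps\le1$. It equals $1$ at the points of $C$ where $d\ge3\eps$, and $|\bar\partial\chi_\eps|\le K/\eps$ for an absolute constant $K$. Take $\eps$ so small that $\chi_\eps=1$ near the poles of $S$.

Let $f$ be analytic and integrable on $C$. Away from those poles,
\[
\bar\partial\bigl[\chi_\eps f\,(\bar z-S)\bigr]=\chi_\eps f+f\,(\bar z-S)\,\bar\partial\chi_\eps .
\]
Apply Green's formula on the plane with small discs about the poles removed, and let the discs shrink. The result is
\[
\int_C\chi_\eps f\,dA+\int_C f\,(\bar z-S)\,\bar\partial\chi_\eps\,dA=\pi\sum_{b\in C}\Res_b(fS).
\]
By \eqref{rate}, the second integral has modulus at most $3MK\int_{C\cap\{d<3\eps\}}|f|\,dA$, which tends to $0$ with $\eps$. By dominated convergence,
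\[
\int_Cf\,dA=\pi\sum_{b\in C}\Res_b(fS).
\]
A pole $b$ of $S$ of order $m$ contributes a fixed linear combination of $f(b),\dots,f^{(m-1)}(b)$, in which the last coefficient is nonzero. So this is an identity of the form \eqref{QI}, of order $k$.

Taking $f=1$ shows that $k\ge1$. Thus $\Omega$ has at most $n$ components, and their orders add up to $n$.
\end{proof}

\textbf{Remark.} The boundary of a bounded quadrature domain lies on a real algebraic curve \cite{AS}. So, exactly as in \cite{LD}, Theorem \ref{main} implies that the boundary of $\Sigma^*$ is algebraic and has area zero.

\medskip
\textbf{Remark.} The formula $\mu=(1+q)\sigma|_\Sigma$, which is the starting point of the earlier proofs, also follows from Theorem \ref{est}. Form the cutoff $\chi_\eps$ with $\Omega$ in place of $C$, and note that its planar Laplacian is $O(\eps^{-2})$. Away from the $z_j$,
\[
\Delta(\chi_\eps u)=\chi_\eps\Delta\phi+2\nabla\chi_\eps\cdot\nabla u+u\,\Delta\chi_\eps .
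\]
The last two terms are uniformly bounded and vanish outside $\{0<d<3\eps\}$, a set whose area tends to $0$. Hence $\Delta u=\mathbf 1_\Omega\Delta\phi$, and so $\Delta h=\mathbf 1_{\Sigma^*}\Delta\phi$, as distributions away from the $z_j$. The formula follows because $\Delta h$ and $\Delta\phi$ are $4\pi$ times the projections of $\rho$ and $\sigma$.

\section{Examples}\label{Sect5}

\subsection{One charge}

For a single charge of intensity $q$, the minimum of $Q$ is at the antipode. Projecting from there puts the charge at $0$. By Theorem \ref{main} and rotational symmetry, $\Omega$ is a disc $D(0,R)$ and $h$ is radial. Therefore
\[
T(z)=\frac{q}{1+q}\cdot\frac1z,\qquad S(z)=\frac{T}{1-zT}=\frac qz .
\]
The boundary condition $S=\bar z$ gives $R^2=q$. We recover the cap of normalized area $q/(1+q)$ found in \cite{Dr}.

\subsection{Two symmetric charges}

The Neumann oval of \cite[Section 6.1]{LD} is the image of the unit disc under $z=4\zeta/(4-\zeta^2)$. In this parameter,
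\[
S=\frac{4\zeta}{4\zeta^2-1},\qquad T=\frac S{1+zS}=\frac{4\zeta(4-\zeta^2)}{-4\zeta^4+33\zeta^2-4}.
\]
The poles of $S$ are the nodes $z=\pm\frac8{15}$. The poles of $T$ in the oval are the charges, at $\zeta^2=(33-5\sqrt{41})/8$, that is, at $z\approx\pm0.36$. As Step 1 predicts, there are as many nodes as charges, though they sit at different points.

\end{document}
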